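# What remains of the noon-midnight red shift in the GPS

Claude

*Autonomous unpublished manuscript*

**Abstract:** The part of the solar potential that is linear in distance from the earth's center does not affect GPS clocks. The tidal remainder acts on an orbiting clock twice, by changing its rate and by changing its orbit. We solve this combined problem. An identity valid in any spacetime gives the clock's reading to every order in the tides and in $1/c$, for any inclination and any eccentricity below one, with an error estimate that holds over long times. It follows that the noon-midnight difference between two clocks sharing an orbit does not accumulate at any order. After the conventional relativistic correction, a tide of degree $\ell$ enters with $-2(\ell+1)$ times its direct short-period effect and $1-2\ell$ times its direct long-period effect. The largest lunisolar oscillation in a GPS clock's reading is then a semiannual term of up to about 0.9 ns. The gravitational noon-midnight shift due to the sun is $9\times10^{-19}$, and sunlight produces one about 300 times larger.

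## 1. Introduction

A freely falling clock moves so that its elapsed proper time is stationary. Its rate is therefore also the Lagrangian that determines its orbit, and an external body cannot change one without changing the other. We use this fact to find the complete effect of the sun and moon on a satellite clock.

Ashby & Weiss (2013) explained why an apparent shift of $3.5\times10^{-12}$ between GPS clocks on the noon and midnight sides of the earth does not exist: the relativity of simultaneity cancels the linear term in the solar potential. In the earth-centered frame, with coordinate time $t$ and $\mu=GM_\oplus$, the proper time $\tau$ then obeys

$$L\equiv c^2\left(1-\frac{d\tau}{dt}\right)=\frac{v^2}{2}+\frac{\mu}{r}+R+O(c^{-2}).\tag{1}$$

Here $R$ is the disturbing function, the negative of the perturbing potential. A body $b$ at distance $d_b$ contributes

$$R_\ell=\frac{GM_b\,r^\ell}{d_b^{\ell+1}}P_\ell(\cos\psi),\qquad \ell\ge2,\tag{2}$$

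where $\psi$ is the angle between the body and the satellite. The subscript is the degree of homogeneity in $\mathbf r$, so the earth's oblateness has $\ell=-3$. Let $\kappa_b=GM_b/d_b^3$. At the GPS radius $a=26\,562$ km, $\kappa_ba^2/c^2$ is $6.8\times10^{-16}$ for the moon and $3.1\times10^{-16}$ for the sun.

Precise GPS processing models the periodic part of $\tau$ as $-2\mathbf r\cdot\mathbf v/c^2$, using the actual position and velocity. What is left is the corrected clock $\tau_c$, with fractional frequency offset $y$:

$$\tau_c=\tau+\frac{2\,\mathbf r\cdot\mathbf v}{c^2},\qquad y=\frac{d\tau_c}{dt}-1.\tag{3}$$

Ashby and Weiss estimated a net six-hour tidal frequency shift of $3.2\times10^{-15}$, but gave no general expression for it. We shall obtain $\tau_c$ explicitly.

Section 2 shows why the tidal potential alone gives the wrong answer and reviews earlier work. Section 3 derives the exact identity, and Section 4 solves it to all orders. Section 5 treats the noon-midnight difference. Closed forms and numerical values follow in Section 6.

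## 2. An incomplete argument based on the tidal potential alone

It is tempting to evaluate $R$ on a Kepler ellipse and write

$$\Delta\tau_{\rm direct}=-\frac1{c^2}\int R\,dt.\tag{4}$$

To see what this omits, take a circular orbit with mean motion $n$ and a body at rest in its plane. The oscillating part of $R_2$ is $\tfrac34\kappa a^2\cos2\psi$. The linearized equations of motion have the classical forced solution

$$\delta r=-\frac{\kappa a}{n^2}\cos2\psi,\qquad \delta\psi=\frac{11\kappa}{8n^2}\sin2\psi.\tag{5}$$

The three terms of (1) therefore vary by

$$\delta L=\left(\frac74+1+\frac34\right)\kappa a^2\cos2\psi=\frac72\,\kappa a^2\cos2\psi.\tag{6}$$

For the sun and moon together this is $3.5\times10^{-15}c^2$, close to the estimate of Ashby and Weiss. The correction (3) subtracts $d^2(r^2)/dt^2=8\kappa a^2\cos2\psi$ and leaves $-\tfrac92\kappa a^2\cos2\psi$. *The corrected clock shows six times the direct effect, with the opposite sign.*

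The cancellation of the linear term is well established (Ashby & Bertotti 1986; Soffel et al. 2003; Wolf & Blanchet 2016), and we take it as given. The remainder has been treated in special cases:

- Ashby (2003) and Kouba (2004) included orbit perturbations for the earth's oblateness. Kouba also found numerically a 14-day error of about 0.2 ns in the conventional correction.
- Han & Cai (2019) reported half-month and half-year terms for BeiDou clocks, and Formichella et al. (2021) studied periodic terms in Galileo clock data.
- Qin, Tan & Shao (2020) computed direct and indirect lunar effects from variations of the orbital elements.
- Turyshev & Toth (2023) gave picosecond-level tidal estimates for nearly circular GPS orbits, and Turyshev (2025) used the direct term for lunar orbiters.
- Kopeikin & Kaplan (2024) included direct and indirect solar terms for the moon's own orbit, as trigonometric series.

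Our tools also have precedents. Lie transformations are due to Hori (1966) and Deprit (1969). Integrating the lunisolar disturbing function in the eccentric anomaly is standard (Kozai 1973; Lion & Métris 2016). The first law of binary mechanics (Le Tiec 2015) obtains an orbit-averaged red shift from a Hamiltonian.

To our knowledge, the new results here are the all-orders formula for the clock reading in a time-dependent field, its integer weights, and the consequences drawn in Sections 5 and 6.

## 3. Proper time and the scaling of Kepler orbits

In this section we show that the corrected rate is obtained from the Hamiltonian by a single differentiation.

Take any metric, in coordinates whose surfaces of constant $t$ are spacelike. The exact function $L=c^2(1-d\tau/dt)$ is a Lagrangian for timelike geodesics. Define

$$\mathbf p=\frac{\partial L}{\partial\mathbf v},\qquad H=\mathbf p\cdot\mathbf v-L=H_0-R,\qquad H_0=\frac{p^2}{2}-\frac\mu r.\tag{7}$$

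This defines $R(\mathbf r,\mathbf p,t)$ exactly, including all post-Newtonian terms. At the order of (1), $\mathbf p=\mathbf v$ and the two definitions of $R$ agree. From now on we use $\mathbf r\cdot\mathbf p$ in (3). For the GPS this changes the correction by about one part in $10^9$.

The scaling $(\mathbf r,\mathbf p)\to(\lambda^2\mathbf r,\lambda^{-1}\mathbf p)$ carries Kepler ellipses into similar ellipses. Its generator, and a related operator, are

$$Z=2\,\mathbf r\cdot\frac{\partial}{\partial\mathbf r}-\mathbf p\cdot\frac{\partial}{\partial\mathbf p},\qquad D=Z-1.\tag{8}$$

Thus $ZH_0=-2H_0$ and $ZR_\ell=2\ell R_\ell$.

Hamilton's equations give $d(\mathbf r\cdot\mathbf p)/dt=\mathbf p\cdot\partial_{\mathbf p}H-\mathbf r\cdot\partial_{\mathbf r}H$. Also $L=\mathbf p\cdot\partial_{\mathbf p}H-H$. Subtracting twice the first expression from the second,

$$L=2\frac{d}{dt}(\mathbf r\cdot\mathbf p)+DH.\tag{9}$$

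Since $DH_0=-3H_0$, this is equivalent to

$$c^2y=-DH=3H+(Z+2)R,\qquad \frac{dH}{dt}=-\frac{\partial R}{\partial t}.\tag{10}$$

No approximation has been made. For $R=0$ we recover the constant offset $y=-3\mu/(2ac^2)$.

At the order of (1), a nongravitational acceleration $\mathbf f$ adds $\mathbf f$ to $d\mathbf p/dt$ and leaves $L$ unchanged. The same steps give

$$c^2y=3H+(Z+2)R+2\,\mathbf r\cdot\mathbf f,\qquad \frac{dH}{dt}=-\frac{\partial R}{\partial t}+\mathbf f\cdot\mathbf v.\tag{11}$$

Consider now one harmonic $Ae^{i(qM+\omega t)}$ of $R_\ell$ on a Kepler ellipse, where $M$ is the mean anomaly and $qn+\omega\ne0$. To first order it changes $H$ by $-\omega/(qn+\omega)$ times itself. Hence

$$c^2\,\delta y=\left[2(\ell+1)-\frac{3\omega}{qn+\omega}\right]Ae^{i(qM+\omega t)}.\tag{12}$$

The direct estimate (4) has $-1$ in place of the bracket. For a static quadrupole the bracket is 6, as found in Section 2. For long-period terms ($q=0$) it is $2\ell-1$.

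Equation (12) holds only while the perturbed orbit stays near one fixed ellipse. The next section removes this restriction.

## 4. Transformation to mean elements

We first state the assumptions and the result. Within order symbols, units are chosen so that $\mu$ and the initial semimajor axis equal one.

Let $\mathcal U$ be the set of states $z=(\mathbf r,\mathbf p)$ whose Kepler ellipses have $a_1<a<a_2$ and $e<e_1$, where $a_1>0$ and $e_1<1$. Suppose that

$$R=\varepsilon\hat R(z,\delta t),\qquad \eta=\varepsilon+\delta,\tag{13}$$

where $\hat R$ and each of its derivatives are bounded on $\mathcal U$ for all time. We consider times $t\ge0$ up to which the orbit stays in a fixed compact subset of $\mathcal U$. Circular and equatorial orbits are allowed. For the GPS, $\varepsilon\approx6\times10^{-5}$ is set by the oblateness and $\delta\approx0.02$ by the moon's motion.

Let $f^{(\sigma)}$ be the value of $f$ after advancing $M$ by $\sigma$ on the Kepler ellipse, at fixed $t$. Define

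$$\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f^{(\sigma)}d\sigma,\qquad Sf=\frac1{2\pi}\int_0^{2\pi}(\sigma-\pi)f^{(\sigma)}d\sigma.\tag{14}$$

Integration by parts shows that $\partial_MSf=f-\langle f\rangle$, and clearly $\langle Sf\rangle=0$. The scaling preserves $M$, so both operations commute with $Z$. Also $Zn=-3n$.

**The result.** Fix any integer $N\ge1$. For sufficiently small $\eta$ there are mean variables $\bar z=z+O(\varepsilon)$ and functions $\mathcal R(\bar z,t)$ and $F(\bar z,t)$, constructed below. Both functions are $O(\varepsilon)$, $\mathcal R$ is independent of the mean anomaly, and

$$c^2(\tau_c-t)={\rm const}-\frac{3\mu}{2\bar a}\,t+\int_0^tD\mathcal R\,dt+F+O\!\left(\varepsilon\eta^N(1+t)^2\right).\tag{15}$$

Here $\bar a$ is the semimajor axis of $\bar z$ at $t=0$. The implied constant does not depend on $\varepsilon$, $\delta$ or $t$.

Suppose further that $R$ is a sum of pieces with $ZR_\ell=2\ell R_\ell$. A term of $\mathcal R$ built from pieces of degrees $\ell_1,\dots,\ell_j$ and $m$ time derivatives then enters $D\mathcal R$ with the integer factor $w-3$, where

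$$w=2\sum_{i=1}^j(\ell_i+1)+3m.\tag{16}$$

In particular, keeping the terms linear in $R$,

$$\begin{aligned}c^2(\tau_c-t)={}&{\rm const}-\frac{3\mu}{2\bar a}\,t+\sum_\ell(2\ell-1)\int_0^t\langle R_\ell\rangle\,dt\\&+\sum_\ell\sum_{m=0}^{N-1}\frac{(-1)^m(2\ell+2+3m)}{n^{m+1}}\,S^{m+1}\partial_t^mR_\ell\\&+O\!\left(\varepsilon^2(1+t)+\varepsilon\eta^N(1+t)^2\right).\end{aligned}\tag{17}$$

The terms containing $R_\ell$ may be evaluated with the osculating elements of the actual orbit. No expansion in eccentricity or inclination is involved.

**Canonical transformations and the operator $D$.** Adjoin a momentum $p_t$ conjugate to $t$ and put $\mathcal H=H+p_t$, so that $df/dt=\{f,\mathcal H\}$. Add $p_t\,\partial/\partial p_t$ to $Z$. Then $Dp_t=0$.

In each conjugate pair the two scaling exponents sum to one. Therefore $Z\{f,g\}=\{Zf,g\}+\{f,Zg\}-\{f,g\}$, or

$$D\{f,g\}=\{Df,g\}+\{f,Dg\}.\tag{18}$$

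Let $W(z,t)$ generate the canonical flow $\phi_s$, so that $f_s=f\circ\phi_s$ obeys $\partial_sf_s=\{W,f_s\}$. This flow leaves $t$ unchanged. We claim that

$$Df_s=(Df)\circ\phi_s+\{F_s,f_s\},\qquad F_s=\int_0^s(DW)\circ\phi_\sigma\,d\sigma.\tag{19}$$

Let $g_s$ be the left side minus the right side. The definition of $F_s$ gives $\partial_sF_s=DW+\{W,F_s\}$. Using (18), the two terms $\{DW,f_s\}$ in $\partial_sg_s$ cancel, leaving

$$\partial_sg_s=\{W,Df_s-(Df)\circ\phi_s\}-\{\{W,F_s\},f_s\}-\{F_s,\{W,f_s\}\}.$$

By the Jacobi identity this equals $\{W,g_s\}$. Since $g_0=0$, we have $g_s=0$, which proves (19).

Now put $z=\phi_1(\bar z)$, $\mathcal H\circ\phi_1=K+p_t$ and $F=F_1$. The variables $\bar z$ evolve with Hamiltonian $K$. Taking $f=\mathcal H$ in (19) and using (10), we obtain the exact relation

$$c^2y=-DK(\bar z,t)+\frac{dF}{dt}.\tag{20}$$

Thus (10) keeps its form under the transformation, apart from a known total derivative.

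**Choice of the generator.** Write $W=\sum W_{jm}$, where $W_{jm}$ is of order $\varepsilon^j\delta^m$, with $j\ge1$, $m\ge0$ and $j+m\le N$. The Taylor expansion of the new Hamiltonian is

$$K+p_t=\mathcal H+\{W,\mathcal H\}+\tfrac12\{W,\{W,\mathcal H\}\}+\cdots,\tag{21}$$

and $\{W,H_0+p_t\}=n\,\partial_MW+\partial_tW$.

The part of (21) of order $\varepsilon^j\delta^m$ has the form $n\,\partial_MW_{jm}-G_{jm}$. Here $G_{jm}$ involves only $R$, $H_0$ and generators of lower total order. We can therefore choose successively

$$W_{jm}=n^{-1}SG_{jm},\qquad \mathcal R_{jm}=\langle G_{jm}\rangle.\tag{22}$$

These functions are smooth and bounded, and no small divisors occur. For $j=1$ we have $G_{10}=R$ and $G_{1m}=-\partial_tW_{1,m-1}$. Hence

$$W_{1m}=\frac{(-1)^m}{n^{m+1}}S^{m+1}\partial_t^mR,\qquad \mathcal R_{10}=\langle R\rangle,\qquad \mathcal R_{1m}=0\quad(m\ge1).\tag{23}$$

For small $\eta$ the flow $\phi_s$ exists for $|s|\le1$ on a neighborhood of the compact set containing the orbit. There $K-H_0$ is smooth in $(\varepsilon,\delta)$ and vanishes at $\varepsilon=0$. Taylor's theorem gives

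$$K=H_0-\mathcal R+Q,\qquad \mathcal R=\sum\mathcal R_{jm},\tag{24}$$

where $Q$ and its first derivatives are $O(\varepsilon\eta^N)$, uniformly in $t$.

Because $\{H_0,\mathcal R\}=0$, the derivative $dH_0(\bar z)/dt$ is $O(\varepsilon\eta^N)$. Therefore

$$-DK=3H_0+D\mathcal R-DQ=-\frac{3\mu}{2\bar a}+D\mathcal R+O\!\left(\varepsilon\eta^N(1+t)\right).$$

Substituting this in (20) and integrating proves (15).

**The weights.** We show by induction that a term of $W$ obeys $DW=wW$, and that the corresponding terms of $G$ and $\mathcal R$ have eigenvalue $w-3$.

The three ingredients $H_0$, $R_\ell$ and $p_t$ of $\mathcal H$ have $D$-eigenvalues $-3$, $2\ell-1$ and $0$. In each case this is $w-3$, if $p_t$ is counted as one time derivative. Every term of (21) is one such ingredient bracketed with generators. By (18) the eigenvalues add, and by (16) so do the weights. Hence $G_{jm}$ and $\mathcal R_{jm}$ have eigenvalue $w-3$. The factor $n^{-1}$ in (22) adds 3, which completes the induction.

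Finally, $F=DW+O(\varepsilon^2)$, and replacing $\bar z$ by $z$ in a term of order $\varepsilon$ changes it by $O(\varepsilon^2)$. Equation (17) now follows from (15) and (23).

The earth's tesseral harmonics vary too quickly to satisfy (13), but they are easily added. If $H$ contains a further term $-R'$, with any time dependence, we keep the same $W$. By (20), $c^2y$ then gains exactly $D(R'\circ\phi_1)$, and $\bar a$ must be replaced by its current value $\bar a(t)$. This matters for the GPS, whose orbits are resonant with the earth's rotation.

## 5. The noon-midnight difference

We now compare clocks on opposite sides of the earth, first over long times and then at one instant.

Take two satellites whose mean states at $t=0$ lie on the same ellipse, at any two anomalies. Under the assumptions of (15), for $0\le t\le1/\varepsilon$ and every $N$,

$$c^2(\tau_{c1}-\tau_{c2})={\rm const}+F(\bar z_1,t)-F(\bar z_2,t)+O\!\left(\varepsilon\eta^N(1+t)^2\right).\tag{25}$$

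To prove this, label the mean ellipse by its angular momentum and eccentricity vectors, written together as $\xi$. Both $\xi$ and $\mathcal R$ have zero bracket with $H_0$. By the Jacobi identity so does $\{\xi,\mathcal R\}$, which is therefore a function of $\xi$ and $t$ alone.

Each satellite thus obeys

$$\frac{d\xi}{dt}=-\{\xi,\mathcal R\}+O(\varepsilon\eta^N),$$

where the first term has Lipschitz constant $O(\varepsilon)$. Gronwall's inequality gives $|\xi_1-\xi_2|\le C\varepsilon\eta^Nt\,e^{C\varepsilon t}$. In (20), the part $3H_0+D\mathcal R$ of $-DK$ depends only on $\xi$ and $t$. Subtracting the two copies of (20) and integrating yields (25).

*To every order, the difference between the two readings is a bounded function of their states.* This holds with all tidal multipoles, their nonlinear couplings and all relativistic corrections included.

For the instantaneous difference, note first that $R_2$ is unchanged by $(\mathbf r,\mathbf p)\to(-\mathbf r,-\mathbf p)$. In any field with this symmetry, clocks started in opposite states remain opposite and have identical rates. The quadrupole tide therefore produces no difference between such clocks, whatever its strength or time dependence.

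The odd multipoles do produce one. Take two clocks with equal $H$, at radius $r$, one directly toward body $b$ and one directly away from it. In a static field they may equally be one clock at two times. At the order of (1), equation (10) gives

$$c^2\Delta y=\sum_\ell2(\ell+1)\,\Delta R_\ell,$$

with no expansion in the strength of the tide. Put $x=r/d_b$ and use $\sum_{\ell\ \rm odd}(\ell+1)x^\ell=2x/(1-x^2)^2$. Omitting $\ell=1$, we find

$$y_{\rm noon}-y_{\rm midnight}=\frac{8GM_b}{c^2d_b}\,\frac{x^3(2-x^2)}{(1-x^2)^2}\simeq\frac{16\,GM_b\,r^3}{c^2d_b^4}.\tag{26}$$

For the GPS this is $8.8\times10^{-19}$ for the sun and $7.5\times10^{-16}$ for the moon. The clock nearer the body runs *faster*.

For clocks sharing a circular orbit coplanar with a body of mean motion $n_b$, equation (12) adds $3n_b/(n-n_b)$ to each factor $2(\ell+1)$. This changes (26) by less than one percent. The small departure of the oblate earth from free fall, about $4\times10^{-11}\ {\rm m/s^2}$ and mostly lunar (Soffel et al. 2003), is an $\ell=1$ term that contributes about $10^{-19}$.

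Sunlight is more effective than solar gravity. Model it as a constant acceleration $\mathbf f$ directed away from the sun, outside eclipse seasons. By (11), $\mathbf f$ contributes $3\mathbf f\cdot\mathbf r$ through $3H$ and $2\mathbf f\cdot\mathbf r$ explicitly. With the sun at elevation $\beta$ above the orbit plane, the difference between orbit noon and orbit midnight is

$$y_{\rm noon}-y_{\rm midnight}=-\frac{10\,f\,r\cos\beta}{c^2}.\tag{27}$$

For a typical $f=10^{-7}\ {\rm m/s^2}$, this is a red shift of up to $3\times10^{-16}$ that survives the conventional correction.

## 6. Estimates of the lunar and solar contributions

We now evaluate (17) for the quadrupole tide. Let $X=a(\cos E-e)$ and $Y=b\sin E$ be coordinates in the orbit plane, where $E$ is the eccentric anomaly and $b=a\sqrt{1-e^2}$. Then

$$R_2=T_{XX}X^2+2T_{XY}XY+T_{YY}Y^2,\qquad T=\sum_b\frac{\kappa_b}{2}\left(3\hat{\mathbf d}_b\hat{\mathbf d}_b-1\right),$$

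where $\hat{\mathbf d}_b$ points toward the body. Using $dM=(1-e\cos E)\,dE$, the averages are $\langle X^2\rangle=a^2(1+4e^2)/2$, $\langle Y^2\rangle=b^2/2$ and $\langle XY\rangle=0$. With eccentricity vector $\mathbf e$ and orbit normal $\hat{\mathbf h}$,

$$\langle R_2\rangle=\sum_b\frac{\kappa_ba^2}{4}\left[1-6e^2+15(\mathbf e\cdot\hat{\mathbf d}_b)^2-3(1-e^2)(\hat{\mathbf h}\cdot\hat{\mathbf d}_b)^2\right].\tag{28}$$

Integrating once, and fixing the constants with $\langle\cos E\rangle=-e/2$, gives

$$\begin{aligned}S(X^2)&=a^2\left[\left(e^3-\tfrac94e\right)\sin E+\tfrac14(1+2e^2)\sin2E-\tfrac1{12}e\sin3E\right],\\S(Y^2)&=b^2\left[\tfrac14e\sin E-\tfrac14\sin2E+\tfrac1{12}e\sin3E\right],\\S(XY)&=ab\left[\tfrac58e^2+\tfrac54e\cos E-\tfrac14(1+e^2)\cos2E+\tfrac1{12}e\cos3E\right].\end{aligned}\tag{29}$$

The complete leading tidal term, for any eccentricity and orientation, is

$$\Delta\tau_c=\frac3{c^2}\int\langle R_2\rangle\,dt+\frac6{nc^2}\left[T_{XX}S(X^2)+2T_{XY}S(XY)+T_{YY}S(Y^2)\right].\tag{30}$$

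The next term is $-9S^2\partial_tR_2/(n^2c^2)$, a correction of a few percent to the lunar short-period part. Every short-period tidal term of (17) is a trigonometric polynomial in $E$, of degree at most $\ell+m+1$, because $X$, $Y$ and $dM/dE$ have degree one.

For a circular orbit, let $\beta_b$ be the body's elevation above the orbit plane, and let $u-u_b$ be the satellite's angle from the body's projection on that plane. Equation (30) becomes

$$\Delta\tau_c=\sum_b\frac{a^2}{c^2}\left[\frac34\int\kappa_b\,(1-3\sin^2\beta_b)\,dt+\frac{9\kappa_b}{4n}\cos^2\beta_b\,\sin2(u-u_b)\right].\tag{31}$$

At leading order each body's contribution to $y$ thus lies between $-\tfrac{15}{4}$ and $+\tfrac{21}{4}$ times $\kappa_ba^2/c^2$. Both limits are attained when $\beta_b=0$. For the GPS, at the mean lunar and solar distances, the combined range is $-3.7\times10^{-15}$ to $+5.2\times10^{-15}$.

To display the size of the long-period term, let the body move on a circle inclined at $i_b$ to a fixed satellite plane, so that $\sin\beta_b=\sin i_b\sin n_bt$. The integral in (31) then gives a constant rate and the oscillation

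$$\Delta\tau_{\rm long}=\frac{9\,\kappa_ba^2}{16\,n_bc^2}\,\sin^2i_b\,\sin2n_bt.\tag{32}$$

The table gives the amplitudes. The twice-per-orbit entries are to be multiplied by $\cos^2\beta_b$, and the others by $\sin^2i_b$.

| Orbit | $a$ (km) | Moon, twice per orbit | Sun, twice per orbit | Moon, 13.7 days | Sun, half year |
|---|---|---|---|---|---|
| GPS | 26 562 | 10.5 ps | 4.8 ps | 0.14 ns | 0.88 ns |
| Galileo | 29 600 | 15.3 ps | 7.0 ps | 0.18 ns | 1.09 ns |
| Geosynchronous | 42 164 | 52.7 ps | 24.2 ps | 0.36 ns | 2.21 ns |

The fortnightly GPS entry is comparable to the 14-day error found by Kouba (2004). In applications, (17) should be evaluated with the actual elements. It then includes nodal precession, and also the change in the oblateness term $-7\langle R_{-3}\rangle$ caused by tidal modulation of the inclination.

Besides the elementary calculation of Section 2, two further checks are available.

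1. For the oblateness on a circular orbit of inclination $i$, the short-period term of (17) is $-\tfrac32J_2a_\oplus^2\,n\sin^2i\,\sin2u/c^2$, with $u$ measured from the node. This is the known 0.07 ns GPS correction (Kouba 2004).

2. The first post-Newtonian terms of the Schwarzschild Hamiltonian have $\ell=-2$, so that $w-3=-5$. For a circular orbit with angular momentum $J$, put $\chi=\mu^2/(c^2J^2)$. The energy is $-c^2(\chi/2+9\chi^2/8+\cdots)$, and (15) predicts $1-d\tau/dt=3\chi/2+45\chi^2/8+\cdots$. The exact solution, $d\tau/dt=\sqrt{1-3U}$ with $\chi=U(1-3U)$, has this expansion.

The error estimates in (15), (17) and (25) are asymptotic, and we have not computed their constants. The nominal scale of the second-order rate terms for the GPS is $\varepsilon^2\mu/(ac^2)\approx6\times10^{-19}$, which is an order of magnitude rather than a bound. The numbers above come from the formulas and have not been compared with clock data.

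## 7. Summary

Once the relativity of simultaneity has removed the linear solar term, the scaling of Kepler orbits determines what remains. The corrected rate of a freely falling clock is exactly $-DH/c^2$, and canonical transformations change this expression only by a known total derivative. The clock's reading therefore follows from the averaged Hamiltonian and its generator, to any order in the tides and in $1/c$.

For the quadrupole tide, the short-period and long-period effects are $-6$ and $-3$ times their direct values, and (30) gives both for any eccentricity. Clocks sharing a mean orbit accumulate no noon-midnight difference at any order. The instantaneous difference that survives is given by (26) for gravity and by (27) for sunlight.

## References

Ashby N (2003) Relativity in the Global Positioning System. *Living Rev. Relativity* 6, 1.

Ashby N, Bertotti B (1986) Relativistic effects in local inertial frames. *Phys. Rev. D* 34, 2246.

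Ashby N, Weiss M (2013) Why there is no noon-midnight red shift in the GPS. arXiv:1307.6525.

Deprit A (1969) Canonical transformations depending on a small parameter. *Celest. Mech.* 1, 12.

Formichella V, Galleani L, Signorile G, Sesia I (2021) Time–frequency analysis of the Galileo satellite clocks. *GPS Solut.* 25, 56.

Han C, Cai Z (2019) Relativistic effects to the onboard BeiDou satellite clocks. *Navigation* 66, 49.

Hori G (1966) Theory of general perturbations with unspecified canonical variables. *Publ. Astron. Soc. Japan* 18, 287.

Kopeikin S, Kaplan G (2024) Lunar time in general relativity. arXiv:2407.04862.

Kouba J (2004) Improved relativistic transformations in GPS. *GPS Solut.* 8, 170.

Kozai Y (1973) A new method to compute lunisolar perturbations in satellite motions. *SAO Special Report* 349.

Le Tiec A (2015) First law of mechanics for compact binaries on eccentric orbits. arXiv:1506.05648.

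Lion G, Métris G (2016) Analytical theory for highly elliptical orbits including time-dependent perturbations. arXiv:1606.03716.

Qin C-G, Tan Y-J, Shao C-G (2020) Relativistic tidal effects on clock-comparison experiments. arXiv:2007.03403.

Soffel M, et al. (2003) The IAU 2000 resolutions for astrometry, celestial mechanics, and metrology in the relativistic framework. *Astron. J.* 126, 2687.

Turyshev S G (2025) High-precision relativistic time scales for cislunar navigation. arXiv:2507.22145.

Turyshev S G, Toth V T (2023) Spherical harmonics representation of the gravitational phase shift. arXiv:2303.07270.

Wolf P, Blanchet L (2016) Analysis of Sun/Moon gravitational redshift tests with the STE-QUEST space mission. arXiv:1509.02854.
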